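# Nash equilibria with a public signal and local communication: the decidable networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider pure Nash equilibria in concurrent games whose current vertex is hidden. All players receive a public signal, and each of them also sees the actions and messages of her neighbours in a directed network. Messages are arbitrary words, and a deviating player may lie. Algorithms were known for networks without edges, and for games with visible vertices. We determine the networks on which an algorithm exists in general.

Write $d\rhd e$ if some third player can be reached from $d$, but only through $e$. For parity objectives and for publicly visible mean payoffs, the constrained existence problem is decidable if and only if $\rhd$ is acyclic. For an undirected network, this means that every connected component has at most one cut vertex. With $n$ players, our algorithm takes time bounded by a tower of exponentials of height $n+O(1)$. This height is optimal up to an additive constant, already on undirected cycles.

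## 1 Introduction

A Nash equilibrium of a game on a graph consists of a play that the players agree on, together with a reaction to each unilateral deviation. When the players see the vertices, pure equilibria can be computed for many objectives [BBMU15]. With arbitrary private signals, their existence is undecidable for three players [Bou18, GPW18]. The question is therefore which forms of monitoring allow synthesis.

Bouyer [Bou18] proved decidability when the vertices are hidden but all players receive the same *public signal*. Her algorithms cover parity objectives and mean payoffs that are determined by the signal. She asked which richer patterns of communication still allow the knowledge of the players to be represented, and pointed to the proximity games of Renault and Tomala [RT98]. These are repeated matrix games in which each player observes only her neighbours in a graph. The folk theorem holds for them exactly when that graph is 2-connected.

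Bouyer and Thomasset [BT19] brought this model to games on graphs. Each player sees the actions of her neighbours and the messages that they broadcast. They obtained algorithms for every network, under the assumption that the vertices are visible. In that case the only useful message is the name of the deviator.

In this paper we combine the two models: hidden vertices, a public signal, and a network. Lies now matter. A deviator can pretend that she is reacting to somebody else's deviation. The honest reaction to this lie can be imitated by another deviator, and so on. Messages thus carry hearsay of unbounded depth.

Our main result classifies all networks. Say that $e$ *screens* $q$ from $d$ if $q$ is reachable from $d$, but only through $e$. Write $d\rhd e$ if $e$ screens some player from $d$. We prove that **the constrained existence problem is decidable on a network if and only if $\rhd$ is acyclic** (Theorem 4). In particular:

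- It is undecidable on the directed triangle and on the undirected path with four vertices. So the two decidability results above do not combine in general.
- It is decidable on all the 2-connected graphs of [RT98], on stars, and on all acyclic directed graphs.

The main construction is a normal form for messages, which we call *reports*. It is valid for all networks and all payoff functions. When $\rhd$ is acyclic, reports can be arranged in $n+O(1)$ layers and handled by tree automata. The layers cannot be avoided: on the undirected cycle with $n$ vertices the problem is $(n-6)$-EXPSPACE-hard (Theorem 5).

**Further related works.** Equilibria are decidable when the observations are hierarchical [BMMRV21], and rational synthesis under imperfect information is studied in [FGR18]. Berwanger and Ramanujam [BR17] consider the task of identifying a deviator. These works use finite alphabets of observations.

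The closest model for a classification is the information-fork criterion of distributed synthesis [FS05]. Our criterion has a different origin. Once the deviator is fixed, the other players are ordered by their distance from her. Undecidability comes from the way *different* deviators imitate each other.

Synthesis with unbounded messages has been studied for one active player with passive observers [BDS23], and for unreliable links [BBB+20, BBF+26]. Messages are truthful in those models.

We borrow several techniques. The imitation argument is that of Fischer, Lynch and Merritt [FLM86]. Iterating a machine through indistinguishable situations goes back to Pnueli and Rosner [PR90]. We also use the automata for hierarchical information of [PR90, KV01, FS05] and the nested counters of [Sto74, SVW87].

## 2 Definitions

### 2.1 Games with a public signal and a network

**Definition 1.** A *game* consists of:

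- finite sets $V$, $\mathrm{Agt}$, $\mathrm{Act}$, $\Sigma$ of vertices, players, actions and signals;
- an initial vertex $v_0$ and a transition function $\mathrm{Tab}:V\times\mathrm{Act}^{\mathrm{Agt}}\to V$;
- a public signal $\ell:\mathrm{Act}^{\mathrm{Agt}}\times V\to\Sigma$;
- for each player $A$, a function $\mathrm{payoff}_A:(\mathrm{Act}^{\mathrm{Agt}})^\omega\to\mathbb R$.

A *network* is a directed graph $H$ on $\mathrm{Agt}$ without loops.

We put $n=|\mathrm{Agt}|$. Since vertices are hidden, every action is available at every vertex. A sequence of moves $m_0m_1\dots$ generates the vertices $v_{t+1}=\mathrm{Tab}(v_t,m_t)$ and the signals $\beta_t=\ell(m_t,v_{t+1})$. We write $\mathrm{dist}(p,q)$ for the distance from $p$ to $q$ in $H$, and $\mathrm{dist}_{-e}(p,q)$ for the distance once $e$ is deleted. Both may be infinite.

In each round $t\ge0$, every player produces an *output*, made of an action and a message in $\{0,1\}^*$. As in [BT19], the whole output is seen by all her out-neighbours. A *strategy* of $q$ chooses her output in round $t$ from the signals $\beta_{<t}$ and from the earlier outputs of $q$ and of her in-neighbours. All strategies are pure.

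We consider two classes of payoffs.

- A *parity objective* gives payoff $1$ or $0$ according to a parity condition on the vertices. It need not be visible.
- A *publicly visible mean payoff* is the liminf or limsup of $\frac1T\sum_{t<T}c_A(\beta_t)$, for weights $c_A:\Sigma\to\mathbb Z$.

The second class cannot be widened to privately visible mean payoffs, even without a network [Bou18].

### 2.2 Runs

A *stream* is an infinite sequence of outputs. The game is deterministic, so a deviation of a player $d$ can be identified with the stream that she produces. A profile $\sigma$ is a *Nash equilibrium* if no player gains by replacing her strategy with a stream.

It is convenient to run strategies on an arbitrary word $\beta\in\Sigma^\omega$. In the *quiet run* $\sigma[\beta]$, all players follow $\sigma$ and receive the signals $\beta$. We call their outputs in this run *quiet*. In the run $\sigma[\beta,d,s]$, player $d$ produces the stream $s$ and the others follow $\sigma$.

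A run is *consistent* if its moves generate $\beta$. For each $d$ and $s$, exactly one $\beta$ gives a consistent run, and this run is the outcome of the deviation. The consistent quiet run is the *main outcome*.

**Lemma 2.** Let $s$ be a stream of $d$ that is quiet before round $\tau$.

(a) The output of $q$ in round $t$ of $\sigma[\beta,d,s]$ depends only on $\beta_{<t}$ and on $s$ up to round $t-\mathrm{dist}(d,q)$. It is quiet if $t<\tau+\mathrm{dist}(d,q)$.

(b) Let $e\ne d$, and let $s'$ be the stream of $e$ in $\sigma[\beta,d,s]$. If $q\neq e$ and $t<\tau+\mathrm{dist}_{-e}(d,q)$, then $q$ has the same output in round $t$ of $\sigma[\beta,d,s]$ and of $\sigma[\beta,e,s']$.

*Proof.* The first claim of (a) follows by induction on $t$, because an in-neighbour $y$ of $q$ satisfies $\mathrm{dist}(d,y)\ge\mathrm{dist}(d,q)-1$. The second follows by comparing $s$ with the quiet stream of $d$.

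For (b), we again use induction on $t$. If $q=d$, then $t<\tau$, and both runs are still quiet by (a). Otherwise, each in-neighbour $y$ of $q$ is either $e$, who has the same stream in both runs, or satisfies $\mathrm{dist}_{-e}(d,y)\ge\mathrm{dist}_{-e}(d,q)-1$. So $q$ has made the same observations in both runs. ∎

### 2.3 The problem and the main results

**Problem (constrained existence on $H$).** Given a game and threshold vectors $\nu,\nu'$ with rational or infinite entries, is there a Nash equilibrium whose payoff vector $\pi$ satisfies $\nu\le\pi\le\nu'$?

**Definition 3.** For distinct players $d,e,q$, we say that $e$ *screens* $q$ from $d$ if $\mathrm{dist}(d,q)<\infty$ and $\mathrm{dist}_{-e}(d,q)=\infty$. We write $d\rhd e$ if $e$ screens some player from $d$.

**Theorem 4.** Let $H$ be a network.

(a) If $\rhd$ is acyclic, the constrained existence problem on $H$ is decidable for parity objectives and for publicly visible mean payoffs. One algorithm handles all such networks, in time bounded by a tower of exponentials of height $n+O(1)$.

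(b) If $\rhd$ has a cycle, the problem on $H$ is undecidable for both classes, already for publicly visible reachability objectives.

**Theorem 5.** For $n\ge7$, the problem on the undirected cycle with $n$ vertices is $(n-6)$-EXPSPACE-hard, already for publicly visible reachability objectives.

In an undirected network, $d\rhd e$ holds exactly when $e\ne d$ is a cut vertex of the component of $d$. This gives the following special case.

**Corollary 6.** On an undirected network, the problem is decidable if and only if each connected component has at most one cut vertex.

### 2.4 The undecidable networks

Both lower bounds use the same kind of game. Fix $k\ge2$ distinct players $e_0,\dots,e_{k-1}$, with indices modulo $k$. An action has three parts: a *letter* or the symbol *idle*, some *verdict* bits, and a *claim* bit. A *test* is a safety condition on sequences of moves, given by a finite automaton.

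Given tests $T_0,\dots,T_{k-1}$, the *test game* waits for the first round $\tau$ in which some $e_j$ plays a letter. It records the set $I$ of the players $e_j$ who do so in that round. It then applies two rules.

- If $e_{j+1}\in I$ and $e_j$ sets her claim bit in a round after $\tau$, the game stops and $e_j$ wins.
- If $I=\{e_j\}$, the test $T_j$ is run from round $\tau$, and the game stops if it fails. When $I=\{e_j\}$, player $e_j$ wins whenever the game stops, for either reason.

The signal is constant until the game stops, and names the winners from then on. Winners get $1$ and all other players get $0$. These payoffs belong to both of our classes.

Let $\beta^0$ be the constant signal word. An *opening of $e_j$ at $\tau$* is a stream that is quiet for $\beta^0$ before round $\tau$ and has a letter in round $\tau$.

**Lemma 7.**

(a) Let $\sigma$ be an equilibrium in which nobody wins. For every opening $s$ of $e_j$ at $\tau$, the run $\sigma[\beta^0,e_j,s]$ passes $T_j$ from round $\tau$.

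(b) Let $\sigma$ never claim, and let its main outcome contain no letter of any $e_j$. Suppose that, in every deviation of every $e_j$, player $e_{j+1}$ plays letters only strictly after the first letter of $e_j$, and the moves pass $T_j$ from that letter on. Then $\sigma$ is an equilibrium in which nobody wins.

*Proof.* (a) The main outcome is $\sigma[\beta^0]$. No $e_j$ plays a letter in it, for otherwise some player could claim and win. By Lemma 2(a), the opening $s$ therefore leads to $I=\{e_j\}$. The game cannot stop after this deviation, since $e_j$ would win. So the outcome is $\sigma[\beta^0,e_j,s]$, and it passes the test.

(b) Only the players $e_j$ can win. If $e_j$ deviates, then $e_{j+1}\notin I$, so her claims have no effect. If $I=\{e_j\}$, nobody else claims and the test is passed. ∎

*Proof of Theorem 4(b).* Take a simple cycle $e_0\rhd e_1\rhd\dots\rhd e_{k-1}\rhd e_0$, and put $\delta_j=\mathrm{dist}(e_j,e_{j+1})$. For each $j$, choose an out-neighbour $q_j$ of $e_j$ that $e_j$ screens from $e_{j-1}$. Such a player exists: take the successor of $e_j$ on a shortest path from $e_{j-1}$ to a screened player.

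Given a Turing machine, write its configurations as words in $\Gamma^\omega$. Let $x^0$ consist of the initial head symbol followed by blanks. Let $F$ perform one step and then shift the configuration one cell to the right. Then $F(x)_g$ is a fixed function of $x_{g-2},x_{g-1},x_g$, where negative positions are blank. It is undecidable whether some $F^m(x^0)$ contains a halting symbol.

We take $\Gamma$ as the set of letters, and say that $q_j$ *accepts* when she sets her $j$-th verdict bit. In $T_j$, let $x_g$ be the letter of $e_j$ in round $\tau+g$, with *idle* read as blank. The test requires the following for all $g$.

1. Player $e_{j+1}$ plays the letter $F(x)_g$ in round $\tau+\delta_j+g$.
2. If $x_0\dots x_g$ is a prefix of $x^0$, then $q_j$ accepts in round $\tau+1+g$.
3. If $x_g$ is a halting symbol, then $q_j$ does not accept in round $\tau+1+g$.
4. If $q_j$ accepts in round $\tau+1+g$, then $q_{j+1}$ accepts in round $\tau+\delta_j+1+g$.

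We show that there is an equilibrium in which nobody wins if and only if the machine does not halt.

*Suppose that it does not halt.* For each $j$, fix a shortest path from $e_j$ to $e_{j+1}$. The players on it forward the letters of $e_j$, the first of them reading these letters from the actions of $e_j$. Player $e_{j+1}$ is idle until she learns of a letter, and then plays the image under $F$ of what she receives. Player $q_j$ accepts if the word played by $e_j$ since her first letter is a prefix of some $F^m(x^0)$. Nobody claims.

When $e_j$ deviates, the other players on the $j$-th path are honest, and so are $q_j$ and $q_{j+1}$. Conditions 1–4 hold, and Lemma 7(b) applies.

*Conversely, let $\sigma$ be such an equilibrium.* We construct openings $s_m$ of $e_m$ at rounds $\tau_m$ with two properties. The letters of $s_m$ spell $F^m(x^0)$, and $q_m$ accepts in all rounds after $\tau_m$ of the run $\rho_m=\sigma[\beta^0,e_m,s_m]$. By Lemma 7(a), each $\rho_m$ passes its test.

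For $m=0$, play $x^0$ from round $0$ and use condition 2. Given $s_m$, let $s_{m+1}$ be the stream of $e_{m+1}$ in $\rho_m$, messages included. Put $\tau_{m+1}=\tau_m+\delta_m$. By Lemma 2(a) and condition 1, $s_{m+1}$ is an opening at $\tau_{m+1}$ that spells $F^{m+1}(x^0)$. By condition 4, $q_{m+1}$ accepts after round $\tau_{m+1}$ in $\rho_m$. Since $e_{m+1}$ screens her from $e_m$, Lemma 2(b) shows that she behaves identically in $\rho_{m+1}$.

By condition 3, no $F^m(x^0)$ contains a halting symbol. ∎

**Discussion.** The proof needs an imitation that fools one player forever. Without screening, an imitation still succeeds for a few rounds, until news arrives along a longer path. Such short imitations can be nested to any depth, even in a 2-connected graph. The next section describes all imitations exactly.

## 3 The report abstraction

Throughout this section, the network and the payoff functions are arbitrary.

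### 3.1 Gates and routes

A *link* is a pair $(p,q)$ of distinct players with $\mathrm{dist}(p,q)<\infty$. A walk from $p$ to $q$ is *$g$-short* if its length is at most $\mathrm{dist}(p,q)+g$. A *$g$-gate* of $(p,q)$ is a player $e\notin\{p,q\}$ who lies on every $g$-short walk. Equivalently,
$$\mathrm{dist}_{-e}(p,q)>\mathrm{dist}(p,q)+g .$$

Gates lie on all shortest paths, so they are ordered by their distance from $p$. The word $\mathrm{route}_g(p,q)$ lists the $g$-gates in this order, followed by $q$. The link is *$g$-atomic* if it has no $g$-gate.

**Lemma 8.**

(a) If $e$ is a $g$-gate of $(p,q)$, then $\mathrm{route}_g(p,q)=\mathrm{route}_g(p,e)\,\mathrm{route}_g(e,q)$. Hence consecutive players of $p\cdot\mathrm{route}_g(p,q)$ form $g$-atomic links.

(b) For $g\ge n-1$, the $g$-gates of $(p,q)$ are the players who screen $q$ from $p$. Moreover, all links of $p\cdot\mathrm{route}_g(p,q)$, except possibly the last, belong to $\rhd$.

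*Proof.* (a) A $g$-short walk from $p$ to $q$ splits at $e$ into two $g$-short walks. So the gates of $(p,e)$ and of $(e,q)$ are gates of $(p,q)$.

Conversely, let $f$ be a gate of $(p,q)$ that comes before $e$. Extend any $g$-short walk from $p$ to $e$ by a shortest path from $e$ to $q$. The result is $g$-short, so it contains $f$. The added part only has vertices at distance at least $\mathrm{dist}(p,e)$ from $p$, so it avoids $f$. Thus $f$ is a gate of $(p,e)$. Gates after $e$ are treated symmetrically.

(b) Every simple path is $g$-short, which gives the first claim. If $p',e,q'$ are consecutive in $p\cdot\mathrm{route}_g(p,q)$, then $e$ is a gate of $(p',q')$ by (a). Hence $p'\rhd e$. ∎

A *$g$-chain from $p$* is a possibly empty word $R=q_1\dots q_r$ such that $(p,q_1),(q_1,q_2),\dots$ are $g$-atomic links. Let $\mathrm{len}(R)$ be the sum of the distances along these links. For $h\le g$, the $h$-chain $\mathrm{ref}_h(R)$ is obtained by replacing each link with its $h$-route. It has the same last player and the same value of $\mathrm{len}$. Every $g$-gate is an $h$-gate, so Lemma 8(a) gives
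$$\mathrm{ref}_h(\mathrm{route}_g(p,q))=\mathrm{route}_h(p,q).\tag{1}$$

### 3.2 Reports and their interpretation

**Definition 9.** A *report of age $g$* is a word
$$w=(\tau,p)\;a_0R_0\;a_1R_1\;\cdots\;a_gR_g,$$
where $\tau\in\mathbb N$, $p$ is a player, each $a_h$ is an action, and each $R_h$ is an $h$-chain from the last player written before it.

The report says that $p$ started to deviate in round $\tau$ by playing $a_0$, and that the news was passed along $R_0$. The last player of that chain then stopped relaying and played $a_1$ as her next action. This news was passed along $R_1$, and so on.

Each occurrence of a player in $w$ has a *date*. The date of $p$ is $\tau$, and each later date is the previous one plus the distance between the two players. Dates are strictly increasing. The last player is the *owner* of $w$, and her date is $\mathrm{start}(w)$. The *round* of $w$ is $\mathrm{start}(w)+g$. The report is *open* if $R_g$ is empty, and *relayed* otherwise.

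We use two operations. For $g\ge1$, the *truncation* of $w$ is
$$w^-=(\tau,p)\;a_0R_0\cdots a_{g-1}\,R_{g-1}\,\mathrm{ref}_{g-1}(R_g).$$
It has the same owner and the same start. We write $w|_h$ for the iterated truncation to age $h$.

If $w$ is owned by $d$ and $(d,q)$ is a link, *forwarding* $w$ to $q$ gives
$$w{\to}q\;=\;w\cdot\mathrm{route}_g(d,q).$$
We also put $w{\to}d=w$. Forwarding adds $\mathrm{dist}(d,q)$ to the start. By (1), it commutes with truncation.

**Example 10.** Take the undirected cycle $0,1,\dots,5$. Player $1$ is a $g$-gate of $(0,2)$ exactly when $g\le1$. Suppose that $0$ deviates with actions $a,b,c$. The successive reports of player $2$ are
$$(\tau,0)\,a\,1\,2,\qquad(\tau,0)\,a\,b\,1\,2,\qquad(\tau,0)\,a\,b\,c\,2.$$
Suppose instead that $1$ invents this deviation. Player $2$ has the same first two reports, but her third one is $(\tau,0)\,a\,b\,c\,1\,2$. The news has failed to arrive from the other side of the cycle, and she now knows who lied.

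### 3.3 Stories and winning plans

A report of age $g$ is *admissible* if $g<n$, or if all links of $R_nR_{n+1}\cdots R_g$ belong to $\rhd$. The idea is that a lie can be disregarded after $n$ rounds unless it still fools a screened player. By Lemma 8(b), truncating a report of age at least $n$ only deletes its last action. Admissibility is therefore preserved by truncation. It is also preserved by appending an action.

**Definition 11.** A *story of $d$* is a sequence $\mathbf w=(w_g)_{g\ge0}$ of admissible reports owned by $d$, where $w_g$ has age $g$ and $w_{g+1}^-=w_g$.

A *plan* $\lambda$ assigns an action $\lambda(\beta_{<t},q)$ to each player $q$, and an action $\lambda(\beta_{<t},w)$ to each relayed report $w$ of round $t$. For an open report $w$, we let $\lambda(\beta_{<t},w)$ be its last action.

A plan and a word $\beta$ determine sequences of moves. In $\lambda[\beta]$, each player $q$ plays $\lambda(\beta_{<t},q)$ in round $t$. For a story $\mathbf w$ of $d$ with start $\tau$, the action of $q$ in round $t$ of $\lambda[\beta,\mathbf w]$ is
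$$\begin{cases}\lambda(\beta_{<t},q)&\text{if }t<\tau+\mathrm{dist}(d,q),\\ \lambda(\beta_{<t},\,w_g{\to}q)&\text{if }t=\tau+\mathrm{dist}(d,q)+g\text{ with }g\ge0.\end{cases}$$
Such a sequence is *consistent* if it generates $\beta$. The plan is *winning for $\pi$* if two conditions hold:

- the consistent sequence $\lambda[\beta]$ has payoff vector $\pi$;
- for every player $d$ and every story $\mathbf w$ of $d$, the consistent sequence $\lambda[\beta,\mathbf w]$ gives $d$ at most $\pi_d$.

### 3.4 Correctness of the abstraction

**Theorem 12.** There is a Nash equilibrium with payoff vector $\pi$ if and only if there is a plan that is winning for $\pi$.

*Proof.* **From an equilibrium to a plan.** Let $\sigma$ be the equilibrium, and fix $\beta$. We define an output $\mathrm{out}(w)$ for each report $w$, by induction on its round. For $w$ of age $g$, let $\mathrm{str}(w)$ consist of the quiet outputs of its owner before $\mathrm{start}(w)$, followed by $\mathrm{out}(w|_0),\dots,\mathrm{out}(w|_g)$.

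If $w$ is open, $\mathrm{out}(w)$ is its last action with the empty message. Otherwise write $w=w'q$, where $w'$ is a report owned by some $e$. Let $\mathrm{out}(w)$ be the output of $q$, in the round of $w$, in a run $\sigma[\beta,e,s]$ where $s$ extends $\mathrm{str}(w')$. By Lemma 2(a), the extension does not matter, and only signals before that round are used.

*Claim.* Let $w$ be a report of age $g$ owned by $d$, let $(d,q)$ be a link, and let $s$ extend $\mathrm{str}(w)$. Then $\mathrm{out}(w{\to}q)$ is the output of $q$ in $\sigma[\beta,d,s]$ in round $t=\mathrm{start}(w)+\mathrm{dist}(d,q)+g$.

We use induction on $t$. If $(d,q)$ is $g$-atomic, the claim is the definition. Otherwise let $e$ be the last $g$-gate, so that $w{\to}q=(w{\to}e)\,q$. Let $s'$ be the stream of $e$ in $\sigma[\beta,d,s]$. It is quiet before $\mathrm{start}(w{\to}e)$ by Lemma 2(a). By the induction hypothesis, its next outputs are $\mathrm{out}(w|_h{\to}e)=\mathrm{out}((w{\to}e)|_h)$ for $h\le g$.

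So $s'$ extends $\mathrm{str}(w{\to}e)$, and $\mathrm{out}(w{\to}q)$ is the output of $q$ in round $t$ of $\sigma[\beta,e,s']$. Since $e$ is a $g$-gate, $t<\mathrm{start}(w)+\mathrm{dist}_{-e}(d,q)$. Lemma 2(b) proves the claim.

Let $\lambda(\beta_{<t},q)$ be the quiet action of $q$, and let $\lambda(\beta_{<t},w)$ be the action in $\mathrm{out}(w)$. Given a story $\mathbf w$ of $d$, let $s$ be the limit of the sequences $\mathrm{str}(w_g)$. By the claim and Lemma 2(a), $\sigma[\beta,d,s]$ has the moves $\lambda[\beta,\mathbf w]$. If these are consistent, they are the outcome of a deviation of $d$. Hence $\lambda$ is winning.

**From a plan to an equilibrium.** Let $\lambda$ be winning for $\pi$. Encode reports as nonempty messages. In this part, the *quiet* output of $q$ in round $t$ is $\lambda(\beta_{<t},q)$ with the empty message. The *canonical* output of a relayed report $w$ of round $t$ is $\lambda(\beta_{<t},w)$ with the message $w$.

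We first read an arbitrary stream $s$ of $d$ as a story. Let $\tau$ be the first round in which $s$ is not quiet, and define $w_g$ inductively.

- Suppose that $s_{\tau+g}$ is the canonical output of an admissible relayed report $w$ with owner $d$, start $\tau$ and age $g$, and that $w^-=w_{g-1}$ if $g\ge1$. Then $w_g=w$.
- Otherwise $w_g=w_{g-1}a$, where $a$ is the action in $s_{\tau+g}$. For $g=0$ we take $(\tau,d)\,a$.

This defines a story $\mathbf w$ of $d$. The report $w_g$ depends only on $\beta_{<\tau+g}$ and on $s$ up to round $\tau+g$.

In the *ideal run* of $(\beta,d,s)$, player $d$ produces $s$. Every other player $q$ is quiet before round $\tau+\mathrm{dist}(d,q)$, and produces the canonical output of $w_g{\to}q$ in round $\tau+\mathrm{dist}(d,q)+g$. The moves of this run are $\lambda[\beta,\mathbf w]$. If $s$ is always quiet, everybody is always quiet and the moves are $\lambda[\beta]$.

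We show that, in the ideal runs where $q$ is not the deviator, the output of $q$ in round $t$ is a function of $\beta_{<t}$ and of the earlier outputs of her in-neighbours. This suffices. Taking these functions as strategies, the runs of the profile are the ideal runs, by induction on rounds. The profile is then an equilibrium with payoff $\pi$, because $\lambda$ is winning.

Consider two ideal runs that give $q$ the same observations before round $t$. Let their deviators be $d,e\ne q$, and let their stories be $\mathbf w,\mathbf w'$, with starts $\tau\le\tau'$. In an ideal run, $q$ ceases to be quiet exactly one round after the first of her in-neighbours does. So either she is quiet in round $t$ of both runs, or for some $g\ge 0$,
$$\tau+\mathrm{dist}(d,q)=\tau'+\mathrm{dist}(e,q)=t-g .$$
In the latter case we must prove that $w_g{\to}q=w'_g{\to}q$.

*Step 1: if $d\ne e$, then $e$ is a $g$-gate of $(d,q)$.* Suppose that some $g$-short walk from $d$ to $q$ avoids $e$. Let $y$ be its last vertex before $q$. The part up to $y$ has length at most $t-1-\tau$. So $q$ sees $y$ cease to be quiet, and
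$$\tau+\mathrm{dist}(d,y)=\tau'+\mathrm{dist}(e,y).$$
If $y=d$, this gives $\tau>\tau'$, which is false. Hence $y\notin\{d,e\}$, and her message in round $t-1$ is
$$w_h{\to}y=w'_h{\to}y,\qquad h=t-1-\tau-\mathrm{dist}(d,y).$$

The walk up to $y$ is $h$-short, so $e$ does not occur in $\mathrm{route}_h(d,y)$. In $w_h{\to}y$, the players with date at least $\tau$ are $d$ and those of this route. But $w'_h{\to}y$ contains $e$ with date $\tau'\ge\tau$, a contradiction.

*Step 2: $w'_g=w_g{\to}e$.* Let $y$ be the last vertex before $q$ on a shortest path from $e$ to $q$.

Suppose first that $y\ne e$. By Step 1, $y$ lies beyond $e$ on a shortest path from $d$ to $q$, so $y\neq d$. Her message in round $t-1$ is $w_g{\to}y=w'_g{\to}y$. If $d\ne e$, then $e$ is a $g$-gate of $(d,y)$, because a $g$-short walk to $y$ extends to a $g$-short walk to $q$. Whether or not $d=e$, we thus have $w_g{\to}y=(w_g{\to}e){\to}y$. Cancelling the suffix $\mathrm{route}_g(e,y)$ gives the result.

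Suppose now that $y=e$. Then $e$ has the same outputs in both runs up to round $t-1=\tau'+g$. If $d=e$, the two readings agree up to age $g$. If $d\ne e$, her outputs from round $\tau'$ on are the canonical outputs of $w_h{\to}e$ for $h\le g$.

These reports are admissible. Indeed, if $n\le h\le g$, then $\mathrm{route}_h(d,e)$ is a proper prefix of $\mathrm{route}_g(d,q)$, and its links belong to $\rhd$ by Lemma 8(b). So the reading in the second run gives $w'_h=w_h{\to}e$ for all $h\le g$.

By Steps 1 and 2 and Lemma 8(a), $w'_g{\to}q=(w_g{\to}e){\to}q=w_g{\to}q$. ∎

### 3.5 Remarks on the construction

Reports remove the arbitrary messages from the problem, but they are not bounded. The chains $R_0,\dots,R_{n-1}$ can be arbitrarily long, and truncation may delete an action far from the end of a report. Acyclicity of $\rhd$ bounds only the chains $R_h$ with $h\ge n$. We therefore give each of the first $n$ ages its own layer of information, and put all later ages in one final layer.

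## 4 Algorithmics when $\rhd$ is acyclic

### 4.1 Reduction to layered labellings

Let $X_0,\dots,X_k$ and $C$ be finite sets, let $\Gamma_j=X_0\times\dots\times X_j$, and let $B\ge0$. A *layered labelling* is a tuple of maps $f_j:\Gamma_j^+\to C$.

Its *trace* along $z\in\Gamma_k^\omega$ is a word over a finite alphabet. The $t$-th letter consists of $z_t$ and one table for each $j$. This table gives the values of $f_j$ on all words of length $t+1$ that differ from the projection of $z_0\dots z_t$ only in the last $B$ positions.

The next lemma is the standard construction for hierarchical information [PR90, KV01, FS05].

**Lemma 13.** Given an $\omega$-regular language $L$, one can compute a tree automaton that accepts the maps $f_0$ extending to a layered labelling with all its traces in $L$. The cost is $k+O(1)$ exponentials.

*Proof.* We may assume $B=0$. To see this, label each node by the values of $f_j$ on its extensions by at most $B$ letters. Agreement between the labels of a node and of its child is a safety condition along branches. An automaton can remember the labels of the last $B+1$ nodes.

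Now run a deterministic parity automaton for $L$ along all branches of the $\Gamma_k$-tree, guessing $f_k$. The remaining labels do not depend on $X_k$. So the automaton can instead be run on the $\Gamma_{k-1}$-tree, with one copy for each letter of $X_k$. Remove the resulting alternation at exponential cost [MS95], and repeat. ∎

Assume from now on that $\rhd$ is acyclic. A chain whose links belong to $\rhd$ then has at most $n-1$ links, and its length $\mathrm{len}$ is at most $(n-1)^2$. The only values of a plan that matter are those on reports $w{\to}q$ with $w$ admissible. In such a report, each $R_h$ with $h\ge n$ has at most $2n$ links. We consider only reports with this property.

**Coding reports.** We use layers $0,\dots,n+1$. Layer $0$ holds a dummy symbol at position $0$, and $\beta_{t-1}$ at position $t\ge1$.

The *calendar* of a report of age less than $n$ is a word indexed by dates. At the date of an occurrence of a player, it holds that player and the actions written immediately after her. It is blank elsewhere. Its alphabet is finite, and it determines the report.

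For a report $w$ of age $g$ and round $t$, we code $(\beta_{<t},w)$ by a word with positions $0,\dots,t$.

- If $g<n$, we use layers $0,\dots,g+1$. Layer $h+1$ holds the calendar of $w|_h$.
- If $g\ge n$, write $w=u\,a_nR_n\cdots a_gR_g$, where $u$ has age $n-1$. For $h<n$, layer $h+1$ holds the calendar of $u|_h$. Layer $n+1$ holds $(a_h,R_h)$ at position $\mathrm{start}(u)+h$ for $n\le h\le g$, and is blank elsewhere.

This coding is injective. Let $f_0$ give the actions $\lambda(\beta_{<t},q)$ of all players, and let the other maps give the actions $\lambda(\beta_{<t},w)$ through these codes. Then every layered labelling defines a plan, and every plan arises in this way.

**Coding stories.** Let $\mathbf w$ be a story of $d$, and write $w_n=u\,a_nR$ with $u$ of age $n-1$. The links of $R$ belong to $\rhd$, so there are finitely many possibilities for $R$. We have $w_{n-1}=uR$. Each later report is obtained by inserting an action into the last chain of the previous one. Thus, for $g\ge n$,
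$$w_g=u\;a_nR_n\cdots a_{g-1}R_{g-1}\;a_gS_g,\qquad R_n\cdots R_{g-1}S_g=R.$$
Conversely, any such data define a story.

Let $z(\beta,\mathbf w)$ be the infinite word with the signals in layer $0$ and the calendars of $u|_0,\dots,u|_{n-1}$ in layers $1,\dots,n$. Its last layer holds $(a_g,R_g)$ at position $\mathrm{start}(u)+g$ for all $g\ge n$. The chain $R$ is not recorded separately.

**Lemma 14.** Take $B=n^2$. One can construct a nondeterministic Büchi automaton with output that has the following property. On the trace of a labelling along a word $z$, its accepting runs produce exactly the pairs $(d,\lambda[\beta,\mathbf w])$ such that $\mathbf w$ is a story of $d$ and $z=z(\beta,\mathbf w)$. Here $\lambda$ is the plan defined by the labelling.

*Proof.* The automaton guesses $d$, the chain $R$ and the position $\mathrm{start}(u)$. It checks that $z$ is well formed:

- each calendar has atomic links, correctly spaced dates and the right number of actions;
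- each calendar is the truncation of the next one;
- the chains in the last layer spell a prefix of $R$.

All of this needs only finite memory, since consecutive dates differ by less than $n$.

In round $t$, the action of $q$ is either given by $f_0$, or is $\lambda(\beta_{<t},w_g{\to}q)$, where
$$t=\mathrm{start}(u)+\mathrm{len}(R)+\mathrm{dist}(d,q)+g .$$
If that report is open, its last action is written in $z$ at most $B$ positions back. Otherwise there are two cases.

If $g<n$, the truncation of $w_g{\to}q$ to age $h$ is $u|_h\cdot\mathrm{ref}_h(R)\cdot\mathrm{route}_h(d,q)$, the last factor being empty when $q=d$. So its code agrees with the projection of $z$ up to position $\mathrm{start}(u)$. Moreover, $t-\mathrm{start}(u)\le(n-1)^2+2(n-1)<B$.

If $g\ge n$, the code agrees with $z$ before position $\mathrm{start}(u)+g$. At that position its last layer holds $a_g$ and the chain $S_g\cdot\mathrm{route}_g(d,q)$, and afterwards this layer is blank. Moreover, $t-\mathrm{start}(u)-g\le(n-1)^2+(n-1)<B$.

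In both cases, the automaton can compute the last $B$ letters of the code from $R$ and the recent letters of $z$. It then reads the action in the trace. ∎

### 4.2 Parity objectives

*Proof of Theorem 4(a) for parity objectives.* Try each $\pi\in\{0,1\}^{\mathrm{Agt}}$ that satisfies the thresholds. A plan fails to be winning for $\pi$ exactly when one of its traces shows one of two faults:

- $\lambda[\beta]$ generates $\beta$, and its payoff differs from $\pi$;
- for a story $\mathbf w$ of some $d$ with $\pi_d=0$, the sequence $\lambda[\beta,\mathbf w]$ generates $\beta$ and satisfies the objective of $d$.

An automaton obtains the moves from $f_0$ or from Lemma 14, and simulates the game on them. So both faults are $\omega$-regular. Apply Lemma 13 to the complement of their union and test for emptiness. Theorem 12 gives correctness. The construction before Lemma 13 is elementary and $k=n+1$, which gives the stated height. ∎

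### 4.3 Mean payoffs

*Proof of Theorem 4(a) for mean payoffs.* We eliminate the hidden layers first. Add to $f_0$ a set $Z(\beta_{<t})\subseteq\mathrm{Agt}\cup\{\bot\}$, which may only shrink as $t$ grows. A sequence of moves *explains* $\beta_{<t}$ if its first $t$ moves generate these signals. Call $(\lambda,Z)$ *sound* if:

- $\bot\in Z(\beta_{<t})$ whenever $\lambda[\beta]$ explains $\beta_{<t}$;
- $d\in Z(\beta_{<t})$ whenever $\lambda[\beta,\mathbf w]$ explains $\beta_{<t}$ for some story $\mathbf w$ of $d$.

Let $\mathcal K$ be the set of maps $Z$ that belong to a sound pair. By Lemmas 13 and 14, it is an effectively regular set of trees. A failure of soundness involves finitely many values of $\lambda$ and $Z$, so $\mathcal K$ is topologically closed by compactness.

Take a nondeterministic automaton for $\mathcal K$, delete the states with empty language, and drop the acceptance condition. The resulting automaton accepts the closure of $\mathcal K$, which is $\mathcal K$ itself.

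We claim that a winning plan for $\pi$ exists if and only if some $Z\in\mathcal K$ satisfies the following for all $\beta$.

(i) If $\bot$ stays in $Z$ along $\beta$, then $\beta$ has payoff vector $\pi$.

(ii) If $d$ stays in $Z$ along $\beta$, then $\beta$ gives $d$ at most $\pi_d$.

Sufficiency follows from soundness. For necessity, take a winning plan and the least sound $Z$. Only the signal word of the main outcome keeps $\bot$ forever, and this word satisfies (i) and (ii).

Let $\beta$ differ from that word in round $T$, and let $d$ stay in $Z$ along $\beta$. Every story that explains $\beta_{<t}$ for $t>T$ starts by round $T$. There are finitely many reports of each round. By König's lemma, a single story of $d$ explains all of $\beta$, and (ii) follows.

The rest follows [Bre16, Bou18]. Consider the finite game in which Eve chooses a label and a transition of the automaton, and Adam chooses the next signal. Let $W$ bound the absolute values of the weights. Give each player $A$ three dimensions, with weights

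- $c_A$ while $\bot\in Z$;
- $-c_A$ while $\bot\in Z$;
- $-c_A$ while $A\in Z$.

Each weight becomes $W$ once its condition fails. The first dimension uses the same kind of limit as $\mathrm{payoff}_A$, and the other two use the opposite kind.

For $\pi\in[-W,W]^{\mathrm{Agt}}$, conditions (i) and (ii) say that Eve ensures mean payoffs at least $(\pi,-\pi,-\pi)$. Brenguier and Raskin [BR15] decide, in elementary time, whether Eve can ensure some threshold vector in a given polyhedron, in a finite game with liminf and limsup mean-payoff dimensions. We apply their result with the additional constraints $\nu\le\pi\le\nu'$. ∎

### 4.4 The tower is necessary

A *stack of height $K$* consists of finite sets $Q_0,\dots,Q_{K-1}$, initial states $\iota_h\in Q_h$, and transition maps $\Delta_h:Q_0\times\dots\times Q_h\to2^{Q_h}$.

A *solution* assigns a sequence $r^{t_0\dots t_h}:[t_h,\infty)\to Q_h$ to each tuple of natural numbers $t_0\le\dots\le t_h$ with $h<K$. This sequence must start in $\iota_h$ and satisfy
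$$r^{t_0\dots t_h}(t+1)\in\Delta_h\big(r^{t_0}(t),\,r^{t_0t_1}(t),\dots,r^{t_0\dots t_h}(t)\big).$$
In words, every run of level $h-1$ starts a new run of level $h$ at every step.

**Lemma 15.** For fixed $K\ge3$, deciding whether a stack of height $K$ has a solution is $(K-2)$-EXPSPACE-hard.

*Proof.* We use nested counters as in [Sto74, SVW87]. Put $N_{K-1}=m$, and $N_h=N_{h+1}2^{N_{h+1}}$ for $1\le h<K-1$. Given a deterministic machine with a $(K-2)$-fold exponential space bound and an input, choose $m$ polynomial in the input length so that its configurations fit in $N_1$ cells.

The states of each level $h<K-1$ contain a *cell*. Some cells are *marked*, including the first. Each level $h\ge1$ has a timer, meant to ring $N_h$ steps after its run starts. It remembers the cell of level $h-1$ seen at its start, and has no transition if either of two checks fails:

- the symbol in the cell seen at the ring is a prescribed function of the remembered cell;
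- if the remembered cell is marked, the next marked cell is the one seen at the ring.

Level $K-1$ counts $m$ steps in its states. For $1\le h<K-1$, a cell holds a bit, which is its symbol, and a carry. Bits are $0$ before the second mark. A marked cell has carry $1$. Any other cell has as carry the conjunction of the previous bit and carry. The prescribed function is the exclusive or of bit and carry. The timer rings at the first marked cell that follows a cell with bit and carry both $1$.

By downward induction on $h$, in any solution the cells of level $h$ spell the successive values of an $N_{h+1}$-bit counter. Its timer therefore rings after exactly $N_h$ steps. Conversely, these sequences pass all the checks.

At level $0$, a cell holds a tape symbol together with its two neighbours. The transitions check the overlaps, and check that the first block is the initial configuration. The prescribed function gives the symbol at the same place in the next configuration. Accepting symbols have no transition. A solution exists exactly when the machine does not accept, and the complexity class is closed under complement. ∎

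*Proof of Theorem 5.* Let the cycle be $e_0,\dots,e_{n-1}$, and take a stack of height $K=n-4$. We build a test game whose letters are the states of the stack, with one verdict bit per player.

In $T_j$, let $x_g$ be the letter or idle symbol of $e_j$ in round $\tau+g$. The word $x_0\dots x_g$ is *accepted* if $e_{j+1}$ sets her verdict bit in rounds $\tau+1,\dots,\tau+1+g$. The empty word is accepted. For each $g<K$, the test requires:

1. If $x_0\dots x_{g-1}$ is accepted and $x_g=\iota_g$, then $x_0\dots x_g$ is accepted.
2. If $x_0\dots x_g$ is accepted, then it lies in $Q_0\times\dots\times Q_g$. Moreover, $e_{j+1}$ plays a letter of $\Delta_g(x_0,\dots,x_g)$ in round $\tau+1+g$, and $e_{j+2}$ sets her verdict bit in round $\tau+2+g$.

For fixed $n$, this game has polynomial size. We show that it has an equilibrium in which nobody wins if and only if the stack has a solution.

*Given a solution*, let each player listen only to her predecessor and never claim. She is idle until the predecessor plays a first letter, say in round $\tau$. For $g=0,\dots,K-1$, she then chooses a number $t_g$, with $t_{-1}=0$.

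- If the message of round $\tau+g$ is a number $t'\in[t_{g-1},\tau]$ and $x_g=r^{t_0\dots t_{g-1}t'}(\tau)$, she takes $t_g=t'$.
- Otherwise, if $x_g=\iota_g$, she takes $t_g=\tau$.
- Otherwise she stays idle and sets no verdict bit from then on.

In the first two cases, in round $\tau+1+g$, she sets her verdict bit, plays $r^{t_0\dots t_g}(\tau+1)$ and sends $t_g$. Her honest successor then always falls in the first case, with the same numbers. Both conditions of the test hold, and Lemma 7(b) applies.

*Given an equilibrium $\sigma$ in which nobody wins*, all openings pass their tests by Lemma 7(a). For $g<K$, call an opening $s$ of $e_j$ at $\tau$ *$g$-good* if $x_0\dots x_g$ is accepted in $\sigma[\beta^0,e_j,s]$. Let $\mathrm{next}(s)$ be the stream of $e_{j+1}$ in that run.

If $s$ is $g$-good, then $\mathrm{next}(s)$ is an opening at $\tau+1$, by condition 2 and Lemma 2(a). It is again $g$-good, by condition 2 and Lemma 2(b), because
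$$\mathrm{dist}_{-e_{j+1}}(e_j,e_{j+2})=K+2>g+2 .$$
By Lemma 2(a), $g$-goodness and the outputs of $\mathrm{next}(s)$ up to round $\tau+1+g$ depend only on $s$ up to round $\tau+g$. We can therefore work with openings cut after that round.

For $t_0\le\dots\le t_g\le t$, we define a $g$-good opening $s^{t_0\dots t_g}(t)$ of $e_t$ at $t$, cut after round $t+g$. For $t=t_g$, append an output with letter $\iota_g$ to $s^{t_0\dots t_{g-1}}(t_g)$, or to the quiet outputs if $g=0$. The result is $g$-good by condition 1. For larger $t$, apply $\mathrm{next}$ repeatedly.

By induction on $t$, the opening $s^{t_0\dots t_g}(t)$ extends $s^{t_0\dots t_{g-1}}(t)$. By condition 2, the last letters of these openings form a solution. Lemma 15 gives the theorem, since $K-2=n-6$. ∎

## 5 Conclusion

We have characterised the networks on which pure Nash equilibria can be decided under a public signal and local communication. The obstruction is a cycle of players, each of whom can hide the previous one from some observer forever. In its absence, reports can be handled by automata, at a cost whose tower height is optimal up to an additive constant.

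The proofs use the fact that all out-neighbours of a player see the same output. We have not treated private messages, which allow a deviator to tell different stories to different neighbours, nor randomised strategies. The exact complexity on each individual decidable network is also left open.
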